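\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{{\rm G}}
\newcommand{\tG}{\widetilde{\rm G}}
\newcommand{\N}{{\rm N}}
\newcommand{\T}{{\rm T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\w}{\overline w_0}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}

\begin{document}
\title{Rationality of representation varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
In 1996 Rapinchuk, Benyash-Krivets and Chernousov proved that the variety of representations of a closed orientable surface group in ${\rm GL}_n$ is rational. We extend this to all split adjoint groups of types $B$, $C$, $D$, $E_6$, $E_7$, and to ${\rm SO}_n$, when the genus exceeds an explicit bound. For $G_2$, $F_4$, $E_8$ we obtain a quadric bundle over a rational variety.

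For every split simple group, of any isogeny type, the representation varieties of large genus satisfy weak approximation over every number field.

Rationality can fail for surface groups: the ${\rm SL}_2$-representation variety of the non-orientable surface of genus three is not stably rational.
\end{abstract}

\section{Summary}

Let $\G$ be a split simple group over a field $k$ of characteristic zero, and $\tG$ its simply connected cover. We study the variety of solutions in $\G$ of the equation
\begin{equation}\label{rel}
[x_0,y_0]\cdots[x_{g-1},y_{g-1}]=z,\qquad z\in\tG(k).
\end{equation}

We fix a maximal unipotent subgroup $\N$ and solve (\ref{rel}) in two steps. Modulo $\N$, the equation is solved by the first handle, using decorated flags. What remains is an equation in $\N$. Each of the other handles carries a birational action of the Cartan group $\T$ which affects only this remaining equation. The remaining equation is triangular in the coordinates on $\T^{g-1}$.

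If $\G$ is adjoint and has a minuscule coweight, each step of the triangular system is linear. This gives rationality. In general each step is a smooth complete intersection in many variables. This gives weak approximation.

\section{Introduction and main results}

\paragraph{1. The varieties $R_z$.}
Throughout, simple means almost simple, and $g\ge2$. The commutator $[x,y]=xyx^{-1}y^{-1}$ lifts to a morphism $\G^2\to\tG$. Denote by $R_z\subset\G^{2g}$ the variety defined by (\ref{rel}).

Let $\pi_g$ be the fundamental group of the closed orientable surface of genus $g$. Over $\overline k$, the variety ${\rm Hom}(\pi_g,\G)$ is the disjoint union of the $R_z$ with $z$ in the kernel of $\tG\to\G$.

We use two known facts. First, the commutator map $\G^2\to\tG$ is surjective over $\overline k$ \cite{R}. Second, $R_z$ is geometrically irreducible; see \cite{Li} for $z=1$. For any $z$, the second fact follows by counting points. Frobenius' formula and the estimate $\sum_{\chi\ne1}\chi(1)^{-2}\to0$ of \cite{LS} show that (\ref{rel}) has $(1+o(1))|\tG({\mathbb F}_q)|^{2g-1}$ solutions in $\tG({\mathbb F}_q)$. Every component has dimension at least $(2g-1)\dim\G$, so the Lang--Weil estimate leaves room for just one.

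\paragraph{2. Earlier work.}
Rapinchuk, Benyash-Krivets and Chernousov \cite{RBC} proved that ${\rm Hom}(\pi_g,{\rm GL}_n)$ is rational over $\Q$, and that ${\rm Hom}(\pi_g,{\rm SL}_n)$ is unirational. Benyash-Krivets and Chernousov \cite{BC} proved that the components of the ${\rm GL}_n$-representation variety are rational for non-orientable surfaces too.

The proof in \cite{RBC} uses the linear algebra of matrices. To our knowledge, rationality was not known for any simple group outside type $A$. On the arithmetic side, Audibert and Zshornack \cite{AZ} proved that rational representations are dense in the Hitchin components for ${\rm Sp}_{2n}$ and $G_2$ when $g\ge3$. This is approximation at the real place.

\paragraph{3. Rationality.}
Define $g(\G)$ by the following tables. The exceptional groups are adjoint.
\[
\begin{array}{c|c|c|c|c}
\G&{\rm PGL}_{r+1}&{\rm SO}_{2r+1}&{\rm PSp}_{2r}&{\rm SO}_{2r},\ {\rm PSO}_{2r}\quad(r\ge3)\\ \hline
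g(\G)&2r+1&2r&\frac{r(r+1)}2+1&2r-1\ (r\text{ even}),\quad 4r-3\ (r\text{ odd})
\end{array}
\]
\[
\begin{array}{c|c|c|c|c|c}
\G&E_6&E_7&G_2&F_4&E_8\\ \hline
g(\G)&33&28&9&19&61
\end{array}
\]

\begin{theorem}\label{T1}
Let $\G$ be a group from the tables, $g\ge g(\G)$, and $z\in\tG(k)$.

i) If $\G$ is not of type $G_2$, $F_4$ or $E_8$, then $R_z$ is rational over $k$.

ii) If $\G$ is of type $G_2$, $F_4$ or $E_8$, then $R_z$ is birational over $k$ to a family of smooth quadrics of dimension at least three over a rational variety.
\end{theorem}

So in case i) every component of ${\rm Hom}(\pi_g,\G)$ over $\overline k$ is rational.

\paragraph{4. Weak approximation.}
Let $k$ be a number field. We say that a smooth variety $X$ satisfies \emph{weak approximation} if $X(k)$ is dense in the product $\prod_vX(k_v)$ over all places. This includes the Hasse principle. It is a birational invariant of smooth geometrically integral varieties.

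\begin{theorem}\label{T2}
For every split simple group $\G$ there is an integer $g_0$, depending only on its root datum, with the following property. For every number field $k$, every $g\ge g_0$ and every $z\in\tG(k)$, the smooth locus of $R_z$ satisfies weak approximation. For the groups in the tables one can take $g_0=g(\G)$.
\end{theorem}

\paragraph{5. A representation variety which is not rational.}
The result of \cite{BC} does not extend from ${\rm GL}_n$ to ${\rm SL}_n$.

\begin{theorem}\label{T3}
The complex variety
\[
Y=\{(w_1,w_2,w_3)\in{\rm SL}_2^3\mid w_1^2w_2^2w_3^2=1\}
\]
is irreducible and unirational. Its unramified Brauer group is non-zero, so it is not stably rational.
\end{theorem}

\paragraph{6. Origin of the methods.}
The coordinates of Section \ref{S4} are variants of those of Fock and Goncharov \cite{FG}. Our torus action rescales the gluing parameters of the two edges of a triangulated annulus which cross its core. The first handle is treated by their method of decorated flags, together with Lusztig's coordinates on $\N$. Theorem \ref{T2} uses the standard fibration method. The proof of Theorem \ref{T3} follows the method of Artin--Mumford, in the form given by Colliot-Th\'el\`ene and Ojanguren \cite{CO}.

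\section{The simplest example: $\G={\rm PGL}_2$}

Consider the pair
\[
x=\begin{pmatrix}1&tu\\0&1\end{pmatrix}\begin{pmatrix}h&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix},
\qquad
y=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&1\end{pmatrix}.
\]
Then
\[
x=\begin{pmatrix}1&tu\\0&1\end{pmatrix}\sigma,\qquad
yx^{-1}y^{-1}=\begin{pmatrix}1&tv\\0&1\end{pmatrix}\sigma',
\]
where $\sigma$ and $\sigma'$ do not depend on $t$. Proposition \ref{P1} collects such unipotent factors at one end of the relation. Proposition \ref{P2} uses the first handle to solve the rest. We are left with a single equation
\[
\sum_{j=1}^{g-1}(u_j+v_j)\,t_j=f.
\]
Here $u_j,v_j,f$ are functions on a rational variety, and the $t_j$ are further independent variables. The equation is linear, so $R_z$ is rational for all $g\ge2$.

For ${\rm SL}_2$, the Cartan group acts on $\N$ by the square of its coordinate. The equation becomes $\sum(u_j+v_j)t_j^2=f$. This is a family of quadrics, which is enough for weak approximation when $g\ge5$.

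\section{Coordinates on the handles}\label{S4}

\paragraph{1. The set-up.}
Fix a pinning, with Cartan group $\T\subset\G$ and opposite maximal unipotent subgroups $\N,\N^-$. We regard $\N$ and $\N^-$ as subgroups of $\tG$ too. Let $r$ be the rank and $\ell$ the number of positive roots.

Let $\overline s_i\in\tG(k)$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the $i$-th simple root subgroup ${\rm SL}_2$. Fix a reduced word $(i_1,\dots,i_\ell)$ for the longest element $w_0$ of the Weyl group, and put $\w=\overline s_{i_1}\cdots\overline s_{i_\ell}$. Write $t^*=\w t^{-1}\w^{-1}$ for $t\in\T$. The involution $t\mapsto t^*$ permutes the positive roots. It is the identity if $w_0=-1$.

Put $m=g-1$, and consider the word
\[
W=q_1\cdots q_{2m},\qquad q_j=x_j,\quad q_{m+j}=y_jx_j^{-1}y_j^{-1}\quad(1\le j\le m).
\]
Take a sphere with $2m+1$ holes, and glue the $j$-th hole to the $(m+j)$-th one for each $j$. We get a surface of genus $m$ with one boundary component, whose boundary word is $W$. Hence an automorphism of the free group takes $W$ to a product of $m$ commutators of the generators. So $W$ defines a dominant morphism $\G^{2m}\to\tG$, and we may replace (\ref{rel}) by
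\begin{equation}\label{rel2}
[x_0,y_0]=zW^{-1}.
\end{equation}

\paragraph{2. The last $m$ handles.}
Let $P=\N^{2m}\times\N^{2m}\times\T^m$, with points $p=(c_i,u_i,h_j)$. For $t=(t_1,\dots,t_m)\in\T^m$ put $t_{m+j}=t_j^*$ and
\begin{equation}\label{nu}
\nu_i=c_i\,(t_iu_it_i^{-1})\,c_i^{-1}\quad(1\le i\le2m),\qquad
\nu(p,t)=\nu_{2m}\cdots\nu_2\nu_1\in\N.
\end{equation}

\begin{proposition}\label{P1}
There are an open embedding $P\times\T^m\hookrightarrow\G^{2m}$ and a morphism $S:P\to\tG$ such that $W=\nu(p,t)\,S(p)$.
\end{proposition}

\begin{proof}
Apply the Bruhat decomposition to $y_j$, and then the Gauss decomposition to a conjugate of $x_j$. A generic pair is written uniquely as
\[
y_j=n_{m+j}\,\w\,t_j^{-1}n_j^{-1},\qquad
x_j=n_j\,(t_ju_jt_j^{-1})\,h_jv_j\,n_j^{-1},
\]
with $n_j,n_{m+j},u_j\in\N$, $v_j\in\N^-$ and $t_j,h_j\in\T$. Put
\[
u_{m+j}=\w v_j^{-1}\w^{-1}\in\N,\qquad \sigma_j=h_jv_j,\qquad
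\sigma_{m+j}=\w h_j^{-1}u_j^{-1}\w^{-1}.
\]
We have
\[
y_jx_j^{-1}y_j^{-1}=n_{m+j}\,\w\,(t_j^{-1}v_j^{-1}t_j)\,h_j^{-1}u_j^{-1}\,\w^{-1}n_{m+j}^{-1}.
\]
Therefore, for all $1\le i\le2m$,
\[
q_i=n_i\,(t_iu_it_i^{-1})\,\sigma_i\,n_i^{-1}.
\]

Now replace the coordinates $n_i$ by new coordinates $c_i$. Starting from $b_{2m}=1$, define by descending induction
\[
c_i=b_i^{-1}n_i,\qquad b_{i-1}=b_i\nu_i,
\]
with $\nu_i$ as in (\ref{nu}). This change of coordinates is triangular, hence invertible.

Put $s_i=c_i\sigma_ic_i^{-1}$. It depends on $p$ only, and $q_i=b_i\nu_is_ib_i^{-1}$. By descending induction,
\[
q_{i+1}\cdots q_{2m}=b_i\,s_{i+1}\cdots s_{2m}.
\]
For $i=0$ this says that $W=\nu\,s_1\cdots s_{2m}$ in $\G$. So the image of $\nu^{-1}W\in\tG$ in $\G$ does not depend on $t$. Since $\T^m$ is connected and the kernel of $\tG\to\G$ is finite, $\nu^{-1}W$ does not depend on $t$ either.
\end{proof}

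\paragraph{3. Decorated flags.}
Let $\cA=\tG/\N$, with the base point $A=\N$, and let $\widetilde\T$ be the Cartan group of $\tG$. A pair $(g_1\N,g_2\N)$ is \emph{generic} if $g_1^{-1}g_2\in\N h\w\N$ for some $h\in\widetilde\T$. This element is unique, and we denote it by $h(g_1\N,g_2\N)$. Two generic pairs with the same $h$ differ by a unique element of $\tG$.

Let $e_i(a)$ be the simple root subgroups. The map
\begin{equation}\label{lus}
{\mathbb G}_m^\ell\longrightarrow\N,\qquad (a_1,\dots,a_\ell)\longmapsto e_{i_1}(a_1)\cdots e_{i_\ell}(a_\ell)
\end{equation}
is an open embedding \cite{Lu,FZ}. A computation in ${\rm SL}_2$ gives $e_i(a)\in\N^-\overline s_i\,\alpha_i^\vee(a)^{-1}\N^-$. Multiplying Bruhat cells along the reduced word, we find that the element (\ref{lus}) lies in $\N^-\w\,\theta(a)\,\N^-$, where
\begin{equation}\label{theta}
\theta(a)=\prod_{n=1}^\ell\beta_n^\vee(a_n)^{-1},\qquad
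\beta_n^\vee=s_{i_\ell}\cdots s_{i_{n+1}}(\alpha_{i_n}^\vee).
\end{equation}
Here $s_i$ denotes a simple reflection. The $\beta_n^\vee$ run through all positive coroots. The simple coroots form a basis of the cocharacters of $\widetilde\T$. So the value of $\theta(a)$, together with the $\ell-r$ variables $a_n$ for which $\beta_n^\vee$ is not simple, is a coordinate system on ${\mathbb G}_m^\ell$.

\paragraph{4. The first handle.}

\begin{proposition}\label{P2}
The map $\G^2\to\cA$, $(x,y)\mapsto[x,y]A$, makes $k(\G^2)$ a purely transcendental extension of $k(\cA)$.
\end{proposition}

\begin{proof}
We first parametrise $\tG^2$. Take generic $A',A_0,A_1\in\cA$, and put
\[
h_0=h(A_0,A),\qquad h_1=h(A_1,A'),\qquad h_2=h(A_0,A_1).
\]
Let $\gamma\in\tG$ take $(\N,h_0\w\N)$ to $(A_0,A)$. Let $u^{-1}$ be the element (\ref{lus}), and set $A_2=\gamma uh_1\w\N$. Then $h(A_0,A_2)=h_1$. The invariant $h(A_2,A)$ is read off from $\w^{-1}h_1^{-1}u^{-1}h_0\w$. It equals $w_0(h_1)^{-1}\theta(a)h_0$.

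Impose the condition
\[
\theta(a)=w_0(h_1)h_2h_0^{-1}.
\]
It leaves $\ell-r$ of the variables $a_n$ free. We now have
\[
h(A_0,A_2)=h(A_1,A'),\qquad h(A_0,A_1)=h(A_2,A).
\]
So there are unique $x,y\in\tG$ with
\[
x(A_0,A_2)=(A_1,A'),\qquad y(A_0,A_1)=(A_2,A).
\]

The parameters are recovered from $(x,y)$. Indeed,
\[
A_1=y^{-1}A,\qquad A_0=x^{-1}A_1,\qquad A_2=yA_0,\qquad A'=xA_2=[x,y]A,
\]
and these determine $u$, hence $a$. The number of parameters is $3(\ell+r)+\ell-r=2\dim\G$. Thus we have a birational isomorphism
\[
\tG^2\dashrightarrow\cA\times\cA^2\times{\mathbb G}_m^{\ell-r},\qquad
(x,y)\longmapsto(A';A_0,A_1;a).
\]

Let $Z$ be the kernel of $\tG\to\G$. Multiplying $(x,y)$ by $(\zeta,\zeta')\in Z^2$ fixes $A'$ and multiplies $(A_0,A_1)$ by $((\zeta\zeta')^{-1},\zeta'^{-1})$. It changes $\gamma$ and $A_2$ by central elements, so it fixes $u$ and $a$. Hence $\G^2$ is birational over $\cA$ to $\cA\times(\G/\N)^2\times{\mathbb G}_m^{\ell-r}$. The variety $\G/\N$ is rational.
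\end{proof}

\section{The unipotent equation}

\paragraph{1. Levels of roots.}
Let $\lambda_1,\dots,\lambda_r$ be a basis of the cocharacter lattice of $\T$.

\begin{definition}
The \emph{level} of a positive root $\alpha$ is the largest $s$ with $\langle\alpha,\lambda_s\rangle\ne0$. This number $\langle\alpha,\lambda_s\rangle$ is the \emph{degree} of $\alpha$.

A level is \emph{diagonal of degree $e>0$} if all its roots have degree $e$. It is \emph{quadratic} if one of its roots has degree $2$ and the others have degree $1$.
\end{definition}

\begin{lemma}\label{L1}
There is a basis for which every level is diagonal, except that the last level is quadratic in types $G_2$, $F_4$, $E_8$. For the groups in the tables, all diagonal levels have degree $1$. The largest number $d$ of roots in a level is
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
A_r&B_r&C_r&D_r&E_6&E_7&G_2&F_4&E_8\\ \hline
r&2r-1&\frac{r(r+1)}2&2r-2&16&27&5&15&57
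\end{array}
\]
\end{lemma}

\begin{proof}
Order the simple roots so that the initial segments form the following chains of Dynkin diagrams:
\[
A_1\subset A_2\subset\cdots\subset A_r,\qquad B_1\subset B_2\subset\cdots\subset B_r,\qquad
A_1\subset\cdots\subset A_{r-1}\subset C_r,
\]
\[
A_1\subset A_1\times A_1\subset D_3\subset\cdots\subset D_r,\qquad
\cdots\subset D_5\subset E_6\subset E_7\subset E_8,
\]
\[
\cdots\subset C_3\subset F_4,\qquad A_1^{\rm short}\subset G_2.
\]
At each step the new simple root has coefficient $1$ in every new positive root. The only exceptions are the highest roots of $G_2$, $F_4$, $E_8$, where the coefficient is $2$. The last step adds the most roots, and their number is $d$.

The cocharacters killed by $\alpha_1,\dots,\alpha_{s-1}$ form a saturated sublattice. So there is a basis with $\langle\alpha_i,\lambda_s\rangle=0$ for $i<s$ and $\langle\alpha_s,\lambda_s\rangle>0$. The roots of level $s$ are then those added at step $s$. If $\G$ is adjoint, take the fundamental coweights.

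For ${\rm SO}_{2r}$, with the positive roots $\varepsilon_i\pm\varepsilon_j$, $i<j$, take instead $\lambda_s=\varepsilon_{r+1-s}^\vee$. All roots have degree $1$, and level $s$ contains $2s-2$ of them.
\end{proof}

Fix such a basis, and write $t_j=\prod_s\lambda_s(\tau_{js})$.

\paragraph{2. The group $\cN$.}
If $w_0=-1$, put $\cN=\N$, $\widehat\nu=\nu$ and $\mu=1$. Otherwise put $\mu=2$ and
\[
\cN=\N\times\N,\qquad \widehat\nu=(\nu_{2m}\cdots\nu_{m+1},\ \nu_m\cdots\nu_1),
\]
and let $t\in\T$ act on $\cN$ by conjugation by $(t^*,t)$.

In both cases the weights of $\T$ on ${\rm Lie}\,\cN$ are the positive roots, each with multiplicity $\mu$. The element $\widehat\nu$ is a product of factors
\begin{equation}\label{factor}
c\,(t_j\cdot u)\,c^{-1}.
\end{equation}
Every $j\in\{1,\dots,m\}$ occurs, and the elements $c,u\in\cN$ in all the factors are independent coordinates on $P$.

The weights of level greater than $s$ span an ideal. Let $\cN_s$ be the corresponding quotient of $\cN$. We have
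\[
\cN_s=\cH_s\rtimes\cN_{s-1},
\]
where $\cH_s$ has the weights of level $s$ and $\cN_{s-1}$ is the subgroup fixed by $\lambda_s$. Put $d_s=\dim\cH_s\le\mu d$.

Let $F_s\in{\rm Lie}\,\cH_s$ be the logarithm of the $\cH_s$-component of the image of $\widehat\nu$ in $\cN_s$. Then $F_1,\dots,F_r$ are the coordinates of $\widehat\nu$, and $F_s$ involves only $p$ and the $\tau_{ji}$ with $i\le s$. We regard $F_s$ as a function of $\tau_{1s},\dots,\tau_{ms}$ over the field
\[
E_s=k(P)(\tau_{ji}:i<s).
\]

\begin{lemma}\label{L2}
Assume that $m\ge d_s$.

i) If level $s$ is diagonal of degree $e$, then $F_s=a_0+\sum_{j=1}^m\tau_{js}^ea_j$, where the vectors $a_j$ are defined over $E_s$. Any $d_s$ of the vectors $a_1,\dots,a_m$ are linearly independent.

ii) If level $s$ is quadratic, then $F_s$ consists of $d_s-1$ affine-linear functions with independent linear parts, and one polynomial of degree two. The leading form of this polynomial is non-degenerate on the common kernel of those linear parts.
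\end{lemma}

\begin{proof}
The $\cH_s$-component of a product in $\cH_s\rtimes\cN_{s-1}$ is the product of the $\cH_s$-components of the factors, each conjugated by an element of $\cN_{s-1}$. These conjugating elements do not involve the $\tau_{js}$. Neither do the elements $c$ in (\ref{factor}).

In case i) the group $\cH_s$ is abelian, and $\lambda_s(\tau)$ acts on it by $\tau^e$. This gives the shape of $F_s$. In case ii) we have $\mu=1$. The group $\cH_s$ is graded in degrees $1$ and $2$, and the second piece is one-dimensional. The shape of $F_s$ follows from the Campbell--Hausdorff formula.

The remaining claims are open conditions, so it suffices to check them at one point. Put $c=1$ in all factors, and $\tau_{ji}=1$ for $i<s$. For each $j$ select one factor (\ref{factor}), and let its $u$ have image $\exp\xi_j\in\cH_s$. Put $u=1$ in all other factors.

In case i) we get $a_j=\xi_j$, and these vectors are arbitrary. In case ii) let $\xi_1,\dots,\xi_{d_s-1}$ be a basis of the first graded piece. Let all other $\xi_j$ be a fixed generator of the second piece. The common kernel is $\tau_{1s}=\cdots=\tau_{d_s-1,s}=0$, and the quadratic form on it is $\sum_{j\ge d_s}\tau_{js}^2$.
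\end{proof}

\paragraph{3. The tower.}

\begin{proposition}\label{P3}
Assume that $m\ge\mu d$. Then $(p,t)\mapsto(p,\widehat\nu)$ is dominant, and there are fields
\[
k(P\times\cN)=K_0\subset K_1\subset\cdots\subset K_r=k(P\times\T^m),
\]
where $K_s$ is the function field of a projective variety $V_s$ over $K_{s-1}$. According to the type of level $s$, this variety is:
\begin{enumerate}
\item a projective space, for a diagonal level of degree $1$;
\item a smooth complete intersection of $d_s$ hypersurfaces of degree $e$ in ${\mathbb P}^m$, for a diagonal level of degree $e>1$, provided that $m>d_s$;
\item a smooth quadric of dimension $m-d_s$, for a quadratic level, provided that $m>d_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L2}, the components of $F_s$ are algebraically independent over $E_s$. Since the system is triangular, the components of $F_s,\dots,F_r$ together are algebraically independent over $E_s$. For $s=1$ this is the dominance.

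Put $K_s=E_{s+1}(F_{s+1},\dots,F_r)$, where $E_{r+1}=k(P\times\T^m)$. Then $K_s$ is the function field, over $K_{s-1}$, of the generic fibre of $F_s:{\mathbb A}^m\to{\rm Lie}\,\cH_s$. This fibre is smooth, since the characteristic is zero. Let $V_s$ be its projective closure. Case 1 is clear.

In case 2 the section at infinity is given by $\sum\tau_{js}^ea_j=0$. Any non-zero solution has more than $d_s$ non-zero coordinates. So the Jacobian matrix, whose columns are $e\tau_{js}^{e-1}a_j$, has rank $d_s$ there. Hence $V_s$ is smooth at infinity too.

In case 3 eliminate the linear equations. By Lemma \ref{L2} the section at infinity is a smooth quadric, so $V_s$ is again smooth.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\paragraph{1. The function field of $R_z$.}
By (\ref{rel2}), the variety $R_z$ is the fibre product of two dominant maps to $\tG$, from $\G^2$ and from $\G^{2m}$. The ring $k(\G^2)\otimes_{k(\tG)}k(\G^{2m})$ is a non-zero localisation of its coordinate ring. It is reduced, since the characteristic is zero. Since $R_z$ is irreducible, it is a domain with fraction field $k(R_z)$.

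By Proposition \ref{P1}, the second map factors birationally as
\[
P\times\T^m\longrightarrow P\times\cN\longrightarrow P\times\N\longrightarrow\tG,
\]
where the last arrow is $(p,n)\mapsto zS(p)^{-1}n^{-1}$. The middle arrow is induced by the identity of $\N$ or by the multiplication $\N\times\N\to\N$. For $m\ge\mu d$ all these maps are dominant. Put
\[
L={\rm Frac}\bigl(k(\G^2)\otimes_{k(\tG)}k(P\times\N)\bigr),\qquad
L_s={\rm Frac}\bigl(k(\G^2)\otimes_{k(\tG)}K_s\bigr).
\]
Then $L\subset L_0\subset\cdots\subset L_r=k(R_z)$. The extension $L_0/L$ is purely transcendental, and $L_s$ is the function field of the base change of $V_s$ to $L_{s-1}$.

The last arrow identifies $P\times\N$ with $P\times_\cA\tG$, where $P\to\cA$ is the dominant map $p\mapsto zS(p)^{-1}\N$. Therefore
\[
L={\rm Frac}\bigl(k(\G^2)\otimes_{k(\cA)}k(P)\bigr).
\]
By Proposition \ref{P2} this field is purely transcendental over $k(P)$. Since $P$ is rational, \emph{the field $L_0$ is purely transcendental over $k$.}

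\paragraph{2. Proof of Theorem \ref{T1}.}
In case i) the bound $g\ge g(\G)$ implies $m\ge\mu d$. Every $V_s$ is a projective space, so $k(R_z)$ is purely transcendental over $k$.

In case ii) we have $\mu=1$, and the bound says that $m\ge d+3$. The varieties $V_1,\dots,V_{r-1}$ are projective spaces. The variety $V_r$ is a smooth quadric of dimension $m-d\ge3$. \qed

\paragraph{3. Forms in many variables.}
We need the following known results. Given $e\ge2$ and $n\ge1$, there is an integer $m_0$ such that for $m\ge m_0$:

a) Any $n$ forms of degree $e$ in $m+1$ variables have a non-trivial common zero over every non-archimedean local field of characteristic zero. This is Brauer's theorem \cite{Br}, with the bound for diagonal forms made uniform in the field by Birch \cite{Bi}.

b) Over every number field, a smooth complete intersection of $n$ hypersurfaces of degree $e$ in ${\mathbb P}^m$ satisfies the Hasse principle and weak approximation. This is Skinner's theorem \cite{Sk}; see also \cite{FM}.

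For a smooth quadric of dimension at least three, both conclusions hold by the theorems of Hasse and Minkowski. They are trivial for projective spaces.

\paragraph{4. Proof of Theorem \ref{T2}.}
The numbers $d_s$ and the degrees of the levels depend only on the root datum. Choose $g_0$ so that for $g\ge g_0$ Proposition \ref{P3} applies and every $V_s$ is of one of the kinds just listed. For the groups in the tables $g_0=g(\G)$ will do.

Spread out the tower of fields to smooth surjective maps of smooth geometrically integral varieties
\[
X_r\longrightarrow X_{r-1}\longrightarrow\cdots\longrightarrow X_0.
\]
After shrinking, each fibre is a dense open subset of a smooth projective variety of the same kind as $V_s$. The variety $X_0$ is rational, so it satisfies weak approximation. Suppose that $X_{s-1}$ does, and that $\prod_vX_s(k_v)$ is non-empty.

Take a finite set $\Sigma$ of places, containing the archimedean ones, and points $\xi_v\in X_s(k_v)$ for $v\in\Sigma$. Choose $\eta\in X_{s-1}(k)$ close to their images. By the implicit function theorem, the fibre over $\eta$ has $k_v$-points close to $\xi_v$ for $v\in\Sigma$. By a), its smooth closure has $k_v$-points for all $v\notin\Sigma$. These are Zariski dense, so the fibre itself has such points. By b), the fibre has a $k$-point close to all the $\xi_v$.

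By induction $X_r$ satisfies weak approximation. It is birational to $R_z$. \qed

\section{An application, and the non-orientable example}

\paragraph{1. Simultaneous approximation of representations.}
A representation with finite centraliser is a smooth point of ${\rm Hom}(\pi_g,\G)$ \cite{Go}. The variety $R_1$ has such a point over $k$: send $x_0,x_1$ to a generic pair in $\G(k)$, and the other generators to $1$. So Theorem \ref{T2} gives:

\begin{corollary}
Let $\G$ be split, simple and simply connected over a number field $k$, and let $g\ge g_0$. Take finitely many places $v$, and representations $\rho_v:\pi_g\to\G(k_v)$ with finite centralisers. Then there is a representation $\pi_g\to\G(k)$ arbitrarily close to all the $\rho_v$.
\end{corollary}

For example, let $k=\Q$, and take representations $\rho_p:\pi_g\to\G({\mathbb Z}_p)$ with finite centralisers for finitely many primes $p$. Fix $n$. Every Hitchin representation is then a limit of rational ones which are $p$-integral and congruent to $\rho_p$ modulo $p^n$ for these primes.

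\paragraph{2. Proof of Theorem \ref{T3}: the generic fibre.}
Put $r_i={\rm tr}\,w_i$ and $z_i=w_i^2$, so that ${\rm tr}\,z_i=r_i^2-2$. If $r_i\ne0$, then $w_i=(z_i+1)/r_i$. So over the locus $r_1r_2r_3\ne0$, a fibre of the map $(r_1,r_2,r_3):Y\to{\mathbb A}^3$ is the variety of pairs $(z_1,z_2)$ with prescribed traces of $z_1,z_2,z_1z_2$. It has dimension three, and the generic fibre is a ${\rm PGL}_2$-torsor.

The locus $r_1=0$ in $Y$ is given by $w_1^2=-1$ and $w_2^2=-w_3^{-2}$. It has dimension five, and so do the loci $r_2=0$ and $r_3=0$. Every component of $Y$ has dimension at least six. Hence $Y$ is irreducible.

Put $E=\C(r_1,r_2,r_3)$ and
\[
\kappa_\pm=r_1^2+r_2^2+r_3^2\mp r_1r_2r_3-4.
\]
Fricke's identity gives ${\rm tr}[z_1,z_2]-2=\kappa_+\kappa_-$. Also $({\rm tr}\,z_1)^2-4=r_1^2(r_1^2-4)$. By \cite[\S3.6]{MR}, the generic fibre has a point over an extension of $E$ exactly when that extension splits the quaternion algebra
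\[
Q=(r_1^2-4,\ \kappa_+\kappa_-).
\]
The field $E(\lambda)$ with $\lambda+\lambda^{-1}=r_1$ is rational and splits $Q$. So $Y$ is unirational.

The torsor becomes trivial over the function field of the conic of $Q$. By Witt's theorem on function fields of conics, the kernel of ${\rm Br}(E)\to{\rm Br}(\C(Y))$ is therefore $\{0,Q\}$.

\paragraph{3. The Brauer class.}
The identity
\[
4\kappa_\pm=(2r_3\mp r_1r_2)^2-(r_1^2-4)(r_2^2-4)
\]
and its permutations show that $Q_\pm=(r_i^2-4,\kappa_\pm)\in{\rm Br}(E)$ does not depend on $i$. Since $Q=Q_++Q_-$, the classes $Q_+$ and $Q_-$ have the same image $\beta\in{\rm Br}(\C(Y))$.

The surface $\kappa_+=0$ is the quotient of a two-dimensional torus by inversion, via
\[
(a,b)\longmapsto(a+a^{-1},\ b+b^{-1},\ ab+a^{-1}b^{-1}).
\]
So $r_1^2-4=(a-a^{-1})^2$ is not a square on it, and $Q_+$ has a non-zero residue there. Likewise $Q_-\ne0$. Hence $Q_+\notin\{0,Q\}$, and $\beta\ne0$.

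It remains to show that $\beta$ is unramified at every discrete valuation of $\C(Y)$ which is trivial on $\C$. If some $r_i$ has a zero or a pole, then $r_i^2-4$ is a square in the completion, and $\beta$ vanishes there.

So let all the $r_i$ be units. Since $\kappa_--\kappa_+=2r_1r_2r_3$, one of the $\kappa_\pm$, say $\kappa$, is a unit. If some $r_i^2-4$ is a unit, then $\beta=(r_i^2-4,\kappa)$ is unramified. Otherwise every $r_i$ reduces to $\pm2$, and $\kappa$ reduces to $16$. Then $\kappa$ is a square in the completion, and $\beta$ vanishes there.

The unramified Brauer group of a stably rational complex variety is zero \cite{CO}. \qed

\section{Conclusion}

The arguments above do not settle the rationality problem completely. They leave three cases open.

1. \emph{Small genus.} Each handle supplies $r$ unknowns, while the unipotent equation has $\ell$ components. So the method needs a genus growing with the Coxeter number.

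2. \emph{The groups $G_2$, $F_4$, $E_8$.} One quadratic equation remains. A section of the quadric bundle in Theorem \ref{T1}.ii) would give rationality, but we have not found one.

3. \emph{Other isogeny types, in particular simply connected groups.} Diagonal levels of degree greater than one appear, and we prove only weak approximation. Theorem \ref{T3} shows that, at least for non-orientable surfaces, passing from ${\rm GL}_2$ to ${\rm SL}_2$ can destroy rationality.

\end{document}
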